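\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\cont}{c}
\newcommand{\Avar}{\mathcal A}
\newcommand{\VV}{\mathcal V}
\newcommand{\TT}{\mathcal T}
\newcommand{\Ftwo}{\mathbb F_2}
\newcommand{\poly}[1]{\mathbf{#1}}
\newcommand{\absorb}{\preceq}

\title[A counting proof for semirings of fixed order]
{A counting proof of the finite basis classification for varieties
generated by all semirings of a fixed order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\VV_n$ be the variety generated by the $n$-element semirings with
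commutative addition, and $\Avar_n$ the variety generated by the
additively idempotent ones. Wang and Wang showed that these varieties
are finitely based exactly when $n\leq2$. We give a short,
self-contained proof. One counting argument treats both varieties for
all $n\geq3$: identities in a bounded number of variables have models
that are too large, relative to their number of generators, to lie in
the variety of a given finite algebra. For $n=2$ we derive explicit
bases in four variables.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{semiring} we mean an algebra $(S,+,\cdot)$, with no
constants in its signature, such that $(S,+)$ is a commutative
semigroup, $(S,\cdot)$ is a semigroup, and both distributive laws hold.
It is an \emph{ai-semiring} if its addition is idempotent. A variety is
\emph{finitely based} if finitely many identities define it, and
\emph{nonfinitely based} if not. Writing $\Var(\mathcal K)$ for the
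variety generated by $\mathcal K$, we consider
\begin{align*}
\Avar_n&=\Var\{S:S\text{ is an ai-semiring},\ |S|=n\},\\
\VV_n&=\Var\{S:S\text{ is a semiring},\ |S|=n\}.
\end{align*}

The variety $\Avar_2$ is finitely based by a theorem of Shao and
Ren~\cite{SR15}; the result for $\VV_2$ is due to Wang, Wang, Li, and
Yin (see~\cite[Section~1]{WW26}). Wang, Ju, and Wang~\cite{WJW26} showed
that $\Avar_3$ is nonfinitely based, and Yue and Shao~\cite{YS26a} did
the same for $\Avar_4$. Wang and Wang~\cite{WW26} settled the remaining
orders. They treated $\Avar_5$ by a case analysis of five-element
semirings, treated $n\geq6$ with results of Dolinka, Gusev, and
Volkov~\cite{DGV25} on Zimin words, and passed from $\Avar_n$ to $\VV_n$
by a retraction.

There is also a proof for $\Avar_n$ that is uniform in $n\geq3$.
Jackson, Ren, and Zhao~\cite{JRZ22} proved that the three-element
ai-semiring $S_7$ is nonfinitely based. Wang, Yin, and
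Wang~\cite{WYW26} and Yue and Shao~\cite{YS26b} extended this to every
finite ai-semiring whose variety contains $S_7$. Both proofs construct
an identity of the given semiring from the semilinearity of Parikh
images of regular languages and a random hypergraph with small edge
intersections.

We prove the classification directly, using none of these results.

\begin{theorem}[{\cite[Theorem~1.1]{WW26}}]\label{thm:main}
The varieties $\Avar_n$ and $\VV_n$ are finitely based for $n=1,2$ and
nonfinitely based for all $n\geq3$.
\end{theorem}

For $n\geq3$ we do not construct any identity of the $n$-element
semirings. Given $m$ and $\ell$, we write down $\ell!$ words in
$(2m+1)\ell$ letters. Evaluations in $S_7$ and in two three-element
chains show that valid identities in $m$ variables cannot alter any sum
of these words. Those identities therefore have a model with
$(2m+1)\ell$ generators and at least $2^{\ell!}$ elements. Since $\ell!$
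outgrows every exponential function of $\ell$, such a model is too large
to lie in $\VV_n$ once $\ell$ is large. This count takes the place of
the separate arguments for $n=3,4,5$ and $n\geq6$ in the first proof,
and of semilinearity and the random construction in the second.

Several ingredients come from earlier work. Small auxiliary semirings
are used to determine the equivalence class of a term
in~\cite{WJW26,YS26a,WW26}. Sums in which each word has a letter of its
own are central to~\cite{WYW26}: the first step of our
Lemma~\ref{lem:marked} is a special case of~\cite[Lemma~3.1]{WYW26},
and uses the valuations of~\cite[Proposition~5.5]{JRZ22}. Our model is a
semiring analogue of the Rees quotients of free monoids used by
Perkins~\cite{Per69}, and the bound it violates is
Birkhoff's~\cite{Bir35}. What we add is the family of permutation words,
the contraction argument of Lemma~\ref{lem:substitution}, and the count.

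Section~\ref{sec:preliminaries} contains notation and two standard
lemmas. Sections~\ref{sec:test} and~\ref{sec:count} give the argument
for $n\geq3$. Section~\ref{sec:two} gives a basis for $\Avar_2$, and
Section~\ref{sec:final} extends it to $\VV_2$ and assembles the proof of
Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:preliminaries}

Our reference for varieties and free algebras is~\cite{BS81}.

\begin{lemma}\label{lem:padding}
Each of $\Avar_n$ and $\VV_n$ is generated by one finite algebra. For
$n\geq3$, both contain all three-element ai-semirings.
\end{lemma}
\begin{proof}
There are finitely many generators up to isomorphism, and their direct
product generates the same variety. Each ai-semiring axiom has the same
variables on its two sides, so it remains true when an element absorbing
for both operations is adjoined. Doing this $n-3$ times embeds a
three-element ai-semiring in an $n$-element one.
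\end{proof}

\begin{lemma}[Birkhoff]\label{lem:birkhoff}
If $A$ is a finite algebra, then an $N$-generated member of $\Var(A)$
has at most $|A|^{|A|^N}$ elements.
\end{lemma}
\begin{proof}
It is a homomorphic image of the algebra of term functions $A^N\to A$.
\end{proof}

Let $X$ be a countably infinite set of letters, and let $X^+$ and $X^*$
be the free semigroup and free monoid on $X$. An \emph{arrangement} of a
finite set $P\subseteq X$ is a word listing each letter of $P$ exactly
once; for $P=\varnothing$ it is the empty word.

The free ai-semiring on $X$ consists of the finite nonempty subsets of
$X^+$ under union and setwise product~\cite{KP05}. When working with
ai-semirings we identify a term with the set of words in its expansion,
print it in bold, and write it as the sum of these words. Thus
$\poly u=\poly v$ means equality of sets. A \emph{substitution} is an
endomorphism of the free ai-semiring, so a letter may be sent to a sum
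of several words. The \emph{content} $\cont(\poly u)$ is the set of
letters occurring in $\poly u$.

An ai-semiring is ordered by putting $a\leq b$ when $a+b=b$. We
abbreviate the identity $\poly u+\poly v\approx\poly v$ to
$\poly u\absorb\poly v$. An ai-semiring satisfies
$\poly u\approx\poly v$ exactly when it satisfies $w\absorb\poly u$ for
all $w\in\poly v$ and $w\absorb\poly v$ for all $w\in\poly u$.

\section{Auxiliary semirings and marked terms}\label{sec:test}

In the ai-semiring $S_7=\{1,a,\infty\}$, any two distinct elements have
sum $\infty$. Its multiplication has identity $1$ and zero $\infty$, and
$a^2=\infty$. The two sides of an identity of $S_7$ have the same
content, as one sees by giving one letter the value $\infty$ and the
rest the value $1$.

Let $L_3$ be the chain $\bot<1<\top$, with maximum as addition and with
\[
xy=\begin{cases}x&\text{if }x\ne1,\\ y&\text{if }x=1.\end{cases}
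\]
A product, however bracketed, equals its first factor different from
$1$, or equals $1$ if there is none. Each left multiplication is
constant or the identity map, and right multiplication by $y$ sends
$\bot,1,\top$ to $\bot,y,\top$. These maps preserve the order, so $L_3$
is an ai-semiring. Let $R_3$ be the same chain with the opposite
multiplication, and put
\[
\TT=\Var(S_7,L_3,R_3).
\]

Call a term \emph{marked} if it has the form
\begin{equation}\label{eq:marked}
\poly u=\sum_{z\in Z}p_z\,z\,q_z,
\end{equation}
where $P,Z,Q$ are pairwise disjoint finite sets of letters,
$Z\ne\varnothing$, each $p_z$ is an arrangement of $P$, and each $q_z$
is an arrangement of $Q$. A nonempty subset of a marked term is marked.

\begin{lemma}\label{lem:marked}
If $\poly u$ is marked and $\TT\models\poly u\approx\poly v$, then
$\poly u=\poly v$.
\end{lemma}
\begin{proof}
It suffices to show that $\poly v\subseteq\poly u$, for then $\poly v$
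is marked and the two terms can be interchanged. Write $\poly u$ as
in~\eqref{eq:marked} and let $w\in\poly v$. Then
$\TT\models w\absorb\poly u$ and $\cont(w)\subseteq P\cup Z\cup Q$.

\smallskip\noindent
\emph{Step 1: the letters of $w$.}
Let $Y$ be either $Z$ or a one-element subset of $P\cup Q$. In $S_7$,
give the letters of $Y$ the value $a$ and all others the value $1$. Then
$\poly u$ has value $a$. Since $a$ is a minimal element, $w$ has value
$a$ too, so $w$ has exactly one occurrence of a letter from $Y$. Hence
$w$ is an arrangement of $P\cup\{z\}\cup Q$ for some $z\in Z$.

\smallskip\noindent
\emph{Step 2: their order.}
Let $x$ precede $y$ in $p_zzq_z$. Then $y\in Q$ or $x\in P$. If
$y\in Q$, evaluate in $L_3$, giving $y$ the value $\top$, giving $x$ and
the letters of $Z\setminus\{z\}$ the value $\bot$, and giving all other
letters the value $1$. In every word of $\poly u$ some letter of value
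$\bot$ precedes $y$. Thus $\poly u$ has value $\bot$, and so does $w$.
The only letters of $w$ with value different from $1$ are $x$ and $y$,
so $x$ precedes $y$ in $w$. If $x\in P$, the same conclusion follows by
evaluating in $R_3$ with the values of $x$ and $y$ interchanged.
Therefore $w=p_zzq_z\in\poly u$.
\end{proof}

\section{A counting condition for nonfinite basability}
\label{sec:count}

Let $m$ and $\ell$ be positive integers and put $k=2m+1$. Take pairwise
disjoint $\ell$-element sets of letters
$X_i=\{x_{i,1},\ldots,x_{i,\ell}\}$ for $1\leq i\leq k$. With $\pi$
ranging over the permutations of $\{1,\ldots,\ell\}$, define
\[
b_{i,\pi}=x_{i,\pi(1)}\cdots x_{i,\pi(\ell)},\qquad
w_\pi=b_{1,\pi}b_{2,\pi}\cdots b_{k,\pi},\qquad
\poly W=\sum_\pi w_\pi.
\]
The term $\poly W$ has $\ell!$ words, and each $w_\pi$ is determined by
any one of its \emph{blocks} $b_{i,\pi}$.

Say that a term $\poly u$ \emph{fits} if $p\poly uq\subseteq\poly W$ for
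some $p,q\in X^*$. We have
\begin{equation}\label{eq:fits}
\poly u+\poly v\text{ fits or }\poly u\poly v\text{ fits}
\quad\Longrightarrow\quad
\poly u\text{ and }\poly v\text{ both fit}.
\end{equation}
This is clear for sums. If $p\poly u\poly vq\subseteq\poly W$, then
$p\poly u(vq)$ and $(pu)\poly vq$ lie in $\poly W$ for any
$u\in\poly u$ and $v\in\poly v$.

The next lemma rests on the fact that a substitution into $m$ variables
leaves some block uncut. Contracting that block to a letter produces a
marked term.

\begin{lemma}\label{lem:substitution}
Let $\poly s\approx\poly t$ be an identity of $\TT$ in at most $m$
variables, and let $\varphi$ be a substitution. If $\varphi(\poly s)$
fits, then $\varphi(\poly s)=\varphi(\poly t)$.
\end{lemma}
\begin{proof}
Put $C=\cont(\poly s)=\cont(\poly t)$ and let $y\in C$.
By~\eqref{eq:fits}, there are $p_y,q_y\in X^*$ with
$p_y\varphi(y)q_y\subseteq\poly W$. So every word of $\varphi(y)$
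occupies the positions from $|p_y|+1$ to $k\ell-|q_y|$ in some $w_\pi$.
The position of a letter in $w_\pi$ determines the set $X_i$ containing
it. Hence the first letters of the words of $\varphi(y)$ all lie in one
of these sets, and the same is true of their last letters. As $k>2|C|$,
we can fix an index $i$ such that
\begin{equation}\label{eq:uncut}
\text{no word of $\varphi(y)$, for any $y\in C$, begins or ends with a
letter of $X_i$.}
\end{equation}

Take a new letter $z_\pi$ for each $\pi$. A factor $f$ of a word of
$\poly W$ contains at most one factor of the form $b_{i,\pi}$. Let
$\bar f$ be the result of replacing this factor by $z_\pi$, with
$\bar f=f$ if there is none. Choose a substitution $\psi$ with
\[
\psi(y)=\{\bar f:f\in\varphi(y)\}\qquad(y\in C).
\]
If $\theta$ is the substitution sending each $z_\pi$ to $b_{i,\pi}$ and
fixing the other letters, then $\theta(\psi(y))=\varphi(y)$ for
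$y\in C$.

Now choose $p,q\in X^*$ with $p\varphi(\poly s)q\subseteq\poly W$. Each
word of $\bar p\,\psi(\poly s)\,\bar q$ has the form
$\bar p\bar f_1\cdots\bar f_r\bar q$, where $y_1\cdots y_r\in\poly s$
and $f_j\in\varphi(y_j)$. Here $pf_1\cdots f_rq=w_\pi$ for some $\pi$.
Every cut in this factorization is next to the first or last letter of
some $f_j$. By~\eqref{eq:uncut}, the block $b_{i,\pi}$ lies within a
single factor, and so
\[
\bar p\bar f_1\cdots\bar f_r\bar q
=b_{1,\pi}\cdots b_{i-1,\pi}\,z_\pi\,b_{i+1,\pi}\cdots b_{k,\pi}.
\]
Thus $\bar p\,\psi(\poly s)\,\bar q$ is marked, with
$P=\bigcup_{j<i}X_j$ and $Q=\bigcup_{j>i}X_j$. The identity
$\bar p\,\psi(\poly s)\,\bar q\approx\bar p\,\psi(\poly t)\,\bar q$
holds in $\TT$, so its two sides are equal by Lemma~\ref{lem:marked}.
Cancelling the words $\bar p$ and $\bar q$ gives
$\psi(\poly s)=\psi(\poly t)$, and applying $\theta$ gives
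$\varphi(\poly s)=\varphi(\poly t)$.
\end{proof}

\begin{theorem}\label{thm:criterion}
Let $A$ be any finite algebra in the signature $(+,\cdot)$. If $\Var(A)$
contains $S_7$, $L_3$, and $R_3$, then $\Var(A)$ is nonfinitely based.
\end{theorem}
\begin{proof}
Suppose that $\Var(A)$ has a basis $\Sigma$ whose identities have at
most $m$ variables each. For an arbitrary $\ell$, form $\poly W$ as
above, and let $F$ be the free ai-semiring on $X_1\cup\cdots\cup X_k$.
By~\eqref{eq:fits}, there is a congruence on $F$ in which the terms that
do not fit form one class and all other classes are singletons. Let $B$
be the quotient.

An identity in $\Sigma$ holds in $\TT$, and on ai-semirings it is
equivalent to its expansion $\poly s\approx\poly t$. Any valuation of
its variables in $B$ lifts to a substitution $\varphi$ with values in
$F$. If one of $\varphi(\poly s)$ and $\varphi(\poly t)$ fits, they are
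equal by Lemma~\ref{lem:substitution}. If neither fits, they have the
same image in $B$. Hence $B\models\Sigma$, that is, $B\in\Var(A)$.

The algebra $B$ is generated by $k\ell$ elements. The nonempty subsets
of $\poly W$ all fit, and $x_{1,1}^2$ does not, so $|B|\geq2^{\ell!}$.
Lemma~\ref{lem:birkhoff} now yields
\[
\ell!\leq\bigl(|A|^{2m+1}\bigr)^{\ell}\log_2|A|.
\]
Since $A$ and $m$ are fixed, this is false for large $\ell$.
\end{proof}

\section{The two-element generators}\label{sec:two}

Up to isomorphism, a commutative semigroup on $\{0,1\}$ is given by
maximum $\vee$, by addition $\oplus$ modulo $2$, or by the constant $0$.
A multiplication distributing over $\vee$ is one of the six monotone
Boolean functions of two variables. For the other two additions we have
$y+y=0$, so distributivity gives $x0=0x=0$, and only the product
$1\cdot1$ remains to be chosen. We obtain the following ten semirings,
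with rows indexed by $x+y$ and columns by $xy$:
\[
\begin{array}{c|cccccc}
 &x\wedge y&0&1&x&y&x\vee y\\\hline
x\vee y&D_2&N_2&T_2&L_2&R_2&M_2\\
x\oplus y&\Ftwo&Z_2\\
0&U_2&O_2
\end{array}
\]
The first row generates $\Avar_2$. All six multiplications satisfy
\begin{equation}\label{eq:words}
xyzt\approx xzyt,\qquad x^2y\approx xy\approx xy^2.
\end{equation}
These laws and the valuations used in this section are known;
see~\cite{SR15} and~\cite[Section~4]{Wan26}. Call a word \emph{long} if
its length is at least two.

\begin{lemma}\label{lem:long}
If two long words have the same first letter, the same last letter, and
the same content, then their equality follows from~\eqref{eq:words}.
\end{lemma}
\begin{proof}
If a long word $w$ begins with $x$ and ends with $y$,
then~\eqref{eq:words} gives $w\approx xwy$. Inside $xwy$, the same
identities allow us to permute the letters of $w$ and delete
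repetitions.
\end{proof}

\begin{proposition}\label{prop:A2}
Among ai-semirings, $\Avar_2$ is defined by~\eqref{eq:words} and
\begin{equation}\label{eq:ai}
xy\absorb x+y+zt,\qquad xyz\absorb xtyz+y.
\end{equation}
\end{proposition}
\begin{proof}
The first inequality holds in $T_2$ because $zt=1$, and in the other
five generators because $xy\leq x+y$. The second holds in $D_2$ because
$xyz\leq y$, and in the other five because $xyz\leq xtyz$.

Conversely, let $\Avar_2\models w\absorb\poly u$, where $w$ is a word
and $\poly u=u_1+\cdots+u_r$. We derive this inequality
from~\eqref{eq:words} and~\eqref{eq:ai}. In the valuations below,
letters not mentioned have value $0$. If $w$ is a letter, giving it the
value $1$ in $N_2$ shows that $w\in\poly u$, and we are done. If $w$ is
long, then:
\begin{enumerate}
\item some word of $\poly u$ is long (give all letters the value $0$ in
$T_2$);
\item some $f\in\poly u$ begins with the first letter of $w$, and some
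$g\in\poly u$ ends with the last letter of $w$ (give that letter the
value $1$ in $L_2$ or $R_2$, respectively);
\item every letter of $w$ occurs in $\poly u$ (give it the value $1$ in
$M_2$);
\item some $d\in\poly u$ has $\cont(d)\subseteq\cont(w)$ (give the
letters of $w$ the value $1$ in $D_2$).
\end{enumerate}
Take a long word of $\poly u$ as $zt$ in the first inequality
of~\eqref{eq:ai}. It then shows that a product of words lying below
$\poly u$ lies below $\poly u$. In particular, we can derive
$p\absorb\poly u$ for $p=fu_1\cdots u_rg$. Lemma~\ref{lem:long} and the
second inequality of~\eqref{eq:ai} now give
\[
w\approx wdw\absorb wpdw+d\approx p+d\absorb\poly u.\qedhere
\]
\end{proof}

\section{Doubling and the classification}\label{sec:final}

Addition is no longer assumed idempotent, so a term now expands to a sum
of words in which repetitions count. We write $2u=u+u$, $3u=u+u+u$, and
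so on. The map $x\mapsto2x$ used below is the case $n=2$ of the
retraction in~\cite[Proposition~8.1]{WW26}.

\begin{proposition}\label{prop:V2}
Among semirings, $\VV_2$ is defined by~\eqref{eq:words}, the identities
\begin{equation}\label{eq:additive}
3x+y\approx x+y,\qquad xyx+yxy\approx2(xyx+yxy),
\end{equation}
and the doubles $2u\approx2v$ of the two identities $u\approx v$
abbreviated in~\eqref{eq:ai}.
\end{proposition}
\begin{proof}
In the six ai-semirings, \eqref{eq:additive} is trivial and the doubles
reduce to~\eqref{eq:ai}. In the other four semirings the identities hold
because $2x=0$ and $xyx=yxy$, and addition is either $\oplus$ or
constant.

Conversely, let $S$ be a semiring satisfying the listed identities, and
let $u\approx v$ be an identity of $\VV_2$ between sums of words. Setting
$y=x$ in the first identity of~\eqref{eq:additive} gives $4x\approx2x$.
Hence $x\mapsto2x$ is an endomorphism of $S$ onto an ai-semiring $2S$,
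and an identity holds in $2S$ exactly when its double holds in $S$.
Proposition~\ref{prop:A2} shows that $2S\in\Avar_2\subseteq\VV_2$, so
\begin{equation}\label{eq:double}
S\models2u\approx2v.
\end{equation}
When all letters have value $1$ in $U_2$, a sum of words has value $1$
exactly when it has one summand. This leaves two cases.

\smallskip\noindent
\emph{Case 1: $u$ and $v$ are words.}
Evaluation in $N_2$ shows that they are the same letter or are both
long. In the latter event, $L_2$, $R_2$, and $M_2$ show that they have
the same first letter, last letter, and content. Thus
$S\models u\approx v$ by Lemma~\ref{lem:long}.

\smallskip\noindent
\emph{Case 2: each of $u$ and $v$ has at least two summands.}
The first identity of~\eqref{eq:additive} gives $u\approx3u$ and
$v\approx3v$ in $S$. The term $u+v$ vanishes identically in $Z_2$, so
each letter occurs as a summand of $u+v$ an even number of times. It
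also vanishes in $\Ftwo$, where words with distinct contents define
linearly independent functions. So $u+v$ has an even number of summands
of each content.

The summands of $u+v$ can therefore be split into pairs $f,g$ that are
either equal letters or long words with the same content. Each pair
satisfies $f+g\approx2(f+g)$ in $S$. For letters this is $2x\approx4x$.
For long words it follows from~\eqref{eq:additive}, since $f\approx fgf$
and $g\approx gfg$ by Lemma~\ref{lem:long}. Adding over the pairs and
using~\eqref{eq:double}, we get $u+v\approx2u+2v\approx4v\approx2v$.
Consequently $S$ satisfies
\[
u\approx u+2u\approx u+2v\approx(u+v)+v\approx3v\approx v.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The identity $x\approx y$ defines $\Avar_1=\VV_1$.
Propositions~\ref{prop:A2} and~\ref{prop:V2}, together with the finitely
many axioms for ai-semirings and semirings, give finite bases for
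$\Avar_2$ and $\VV_2$. If $n\geq3$, then by Lemma~\ref{lem:padding} each
of $\Avar_n$ and $\VV_n$ is generated by a finite algebra and contains
$S_7$, $L_3$, and $R_3$. Both are nonfinitely based by
Theorem~\ref{thm:criterion}.
\end{proof}

\begin{remark}
When $A$ is an ai-semiring, Theorem~\ref{thm:criterion} is weaker than
the theorem of~\cite{WYW26,YS26b}, which requires only $S_7$. The two
extra chains make the count possible, because they detect the order of
the letters in a word. On the other hand, Theorem~\ref{thm:criterion}
imposes no axioms on $A$. It therefore also shows that, for every
$n\geq3$, the $n$-element semirings with possibly noncommutative
addition generate a nonfinitely based variety. This was proved for $n=3$
in~\cite{WJW26} and observed for $n\geq6$ in~\cite{WW26}.
\end{remark}

\end{document}
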